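\documentclass[11pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wI}{\widetilde{I}_{\alpha}}
\newcommand{\ls}{\lesssim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Direct Proof of the Boundedness Criterion for
Fractional Integrals on Ball Campanato-Type Function Spaces
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject
Classification}. Primary 47G40; Secondary 42B25, 42B35, 46E30.
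\endgraf {\it Key words and phrases.} fractional integral,
Campanato-type space, ball quasi-Banach function space, Morrey space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $\alpha\in(0,1)$, let $\beta\in(1,\infty)$, and let $X^\beta$ be the
$\beta$-convexification of a ball quasi-Banach function space $X$ on $\rn$.
A theorem of Chen, Jia, and Yang states that the modified fractional
integral $\wI$ maps $\cL_{X^\beta,1,s,\beta d}(\rn)$ boundedly into
$\cL_{X,1,s,d}(\rn)$ exactly when
$|B|^{\alpha/n}\le C\|\one_B\|_X^{(\beta-1)/\beta}$ for all balls $B$.
This article gives a short, self-contained proof which uses no Hardy
spaces, atoms, molecules, or duality. The necessity follows by testing
on one smooth bump function, whose norm is estimated by the reverse
Minkowski inequality. Of the three original assumptions on $X$, only the
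Fefferman--Stein vector-valued inequality is needed. Consequently, the
criterion also holds for Morrey spaces.}
\end{minipage}
\end{center}

\section{Introduction}

The space $\mathrm{BMO}(\rn)$ of John and Nirenberg \cite{JN} and the
spaces of Campanato \cite{C} measure how far a function is from a
polynomial on each ball. They are the duals of the classical Hardy spaces
(see Fefferman and Stein \cite{FS} and Taibleson and Weiss \cite{TW}),
and fractional integrals have been studied on many of their variants.
For example, Harboure, Salinas, and Viviani \cite{HSV} found necessary and
sufficient conditions for boundedness on weighted $\mathrm{BMO}$ and
Lipschitz spaces. Nakai \cite{N01,N10} treated general growth conditions,
and Jia et al.\ \cite{JTYYZ} introduced the higher order modification $\wI$
which is used below.

In another direction, Sawano et al.\ \cite{SHYY} attached a Hardy space
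$H_X(\rn)$ to each ball quasi-Banach function space $X$. To describe its
dual, Zhang et al.\ \cite{ZHYY} defined the ball Campanato-type function
space $\cL_{X,q,s,d}(\rn)$, whose norm involves all finite families of
balls rather than one ball at a time. The main theorem of Chen, Jia, and
Yang \cite[Theorem 3.8]{CJY} says that $\wI$ is bounded from
$\cL_{X^\beta,1,s,\beta d}(\rn)$ to $\cL_{X,1,s,d}(\rn)$ if and only if,
for some positive constant $C$,
\begin{equation}\label{ball}
|B|^{\frac{\alpha}{n}}\le C\|\one_B\|_X^{\frac{\beta-1}{\beta}}
\quad\text{for every ball }B\subset\rn.
\end{equation}
It assumes a vector-valued maximal inequality, a second maximal inequality
on an associate space, and the absolute continuity of the quasi-norm.

Most of the proof in \cite{CJY}, which is the only one known to us, concerns
the necessity of \eqref{ball}. That part uses the duality theorem of
\cite{ZHYY}, the atomic and molecular theory of $H_X(\rn)$, and a special
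decomposition of molecules, in order to transfer the problem to Hardy spaces.
It then appeals to the proof of the corresponding criterion in \cite{CJY2}.

In this article, we prove the whole theorem from the definitions, assuming
only the vector-valued maximal inequality (see Theorem \ref{main} below).
The main new step is the estimate
$$
\|\varphi_B\|_{\cL_{X^\beta,1,s,\beta d}(\rn)}
\ls\frac{|B|}{\|\one_B\|_{X^\beta}}
$$
for a smooth bump $\varphi_B$ adapted to a ball $B$ (see Lemma \ref{bump}
below). Given this, \eqref{ball} follows by the classical scaling argument.
The obstacle to such an estimate is the supremum over families of balls.
When $X$ is concave, this supremum reduces to single balls
\cite[Proposition 3.7]{ZHYY}. We observe that, for a bump, the concavity of
$L^u(3B)$ with $u<1$ is enough, because the maximal operator then leads
from $L^u(3B)$ back to $X^\beta$.

For the sufficiency we follow the plan of \cite{CJY}, and both the dilation
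estimate \eqref{dilate} and the way in which \eqref{ball} is applied come
from there. Lemma \ref{tail} is a known telescoping estimate, which goes back
to \cite{FS} for $\mathrm{BMO}(\rn)$ (compare \cite[Lemma 3.11]{CJY}).
The simplification in this half is Lemma \ref{oneball}. There, one smooth
truncation of the kernel replaces both the four-term decomposition of
$\wI(f)$ in \cite{CJY} and the separate proof in \cite{JTYYZ}, by vanishing
moments, that $\wI$ preserves polynomials. All these steps are proved below.

The rest of the article is arranged as follows. Section \ref{s2} contains
the definitions and two consequences of the maximal inequality. In
Section \ref{s3}, we state the theorem and prove first the sufficiency and
then the necessity. Section \ref{s4} applies it to Morrey spaces.

We close with some notation. Let $\zz_+:=\{0,1,2,\ldots\}$. Throughout,
$s\in\zz_+$, the space of polynomials on $\rn$ of degree at most $s$ is
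denoted by $\cP_s$, and
$$N:=n+s+1.$$
Balls are open, $tB(z,r):=B(z,tr)$, and $\one_F$ is the characteristic
function of a set $F$. We write $a\ls b$ if $a\le Cb$, where $C$ may depend
on the space, the indices, and fixed auxiliary functions, but not on the
balls, coefficients, or functions being estimated. We write $a\sim b$ if
$a\ls b\ls a$.

\section{Preliminaries}\label{s2}

We begin with the function spaces of \cite{SHYY}.

\begin{definition}
Let $X$ be a quasi-normed linear space of measurable functions on $\rn$,
whose quasi-norm is defined, possibly as $\infty$, for every measurable
function. It is a \emph{ball quasi-Banach function space} if
\begin{enumerate}
\item[(i)] $\|f\|_X=0$ only when $f=0$ almost everywhere;
\item[(ii)] $\|g\|_X\le\|f\|_X$ whenever $|g|\le|f|$ almost everywhere;
\item[(iii)] $\|f_m\|_X\uparrow\|f\|_X$ whenever $0\le f_m\uparrow f$
almost everywhere;
\item[(iv)] $\one_B\in X$ for every ball $B$.
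\end{enumerate}
For $p\in(0,\infty)$, the \emph{$p$-convexification} $X^p$ is the space
with quasi-norm $\|f\|_{X^p}:=\|\,|f|^p\|_X^{1/p}$.
\end{definition}

Let $B=B(z,r)$ and $f\in L^1(B)$. Let $P_Bf$ be the element of $\cP_s$ for
which $f-P_Bf$ is orthogonal to $\cP_s$ on $B$, and put
$$E(f,B):=\int_B|f(x)-P_Bf(x)|\,dx.$$
If $\{e_\nu\}$ is a real orthonormal basis of $\cP_s$ in $L^2(B(0,1))$, then
$$
P_Bf(x)=r^{-n}\sum_\nu e_\nu\Big(\frac{x-z}{r}\Big)
\int_B e_\nu\Big(\frac{y-z}{r}\Big)f(y)\,dy.
$$
Thus $P_B$ is a linear projection onto $\cP_s$, bounded on $L^1(B)$
uniformly in $B$. It follows that
\begin{equation}\label{best}
E(f,B)=E(f-P,B)\ls\int_B|f-P|\qquad(P\in\cP_s).
\end{equation}
Taking for $P$ the Taylor polynomial of $f$ at $z$ gives
\begin{equation}\label{taylor}
E(f,B)\ls r^N\max_{|\gamma|=s+1}\sup_B|\partial^\gamma f|
\qquad(f\in C^{s+1}(B)).
\end{equation}
The formula for $P_B$ and the Fubini theorem also give
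\begin{equation}\label{fubini}
E\Big(\int_\rn H(\cdot,y)\,dy,B\Big)\le\int_\rn E(H(\cdot,y),B)\,dy
\qquad(H\in L^1(B\times\rn)).
\end{equation}

The next definition is \cite[Definition 3.2]{ZHYY}, with $c_j$ written for
the coefficient $\lambda_j/\|\one_{B_j}\|_X$ used there and in \cite{CJY}.

\begin{definition}\label{camp}
Let $X$ be a ball quasi-Banach function space, $q\in[1,\infty)$, and
$d\in(0,\infty)$. For $f\in L^q_{\mathrm{loc}}(\rn)$, let
$\|f\|_{\cL_{X,q,s,d}(\rn)}$ be the least $A\in[0,\infty]$ such that
$$
\sum_jc_j|B_j|^{1-\frac1q}\|f-P_{B_j}f\|_{L^q(B_j)}
\le A\Big\|\Big(\sum_jc_j^d\one_{B_j}\Big)^{\frac1d}\Big\|_X
$$
for all finite families of balls $B_j$ and numbers $c_j>0$. The
\emph{ball Campanato-type function space} $\cL_{X,q,s,d}(\rn)$ consists of
those $f$ for which this quantity is finite.
\end{definition}

We work with $q=1$, in which case the left-hand side is
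$\sum_jc_jE(f,B_j)$. Let $\cM f(x):=\sup_{B\ni x}|B|^{-1}\int_B|f|$ be the
Hardy--Littlewood maximal function. Our only hypothesis on $X$ is the
following one, which is \cite[Assumption 2.12]{CJY}.

\begin{assumption}\label{FSa}
The space $X$ is a ball quasi-Banach function space, and $p_-\in(0,\infty)$.
For each $p\in(0,p_-)$ and $v\in(1,\infty)$, all sequences $\{f_j\}$ of
measurable functions satisfy
$$
\Big\|\Big[\sum_j(\cM f_j)^v\Big]^{\frac1v}\Big\|_{X^{1/p}}
\ls\Big\|\Big(\sum_j|f_j|^v\Big)^{\frac1v}\Big\|_{X^{1/p}}.
$$
\end{assumption}

Since $(X^\beta)^{1/p}=X^{\beta/p}$, the assumption for $X$ and $p_-$
implies the assumption for $X^\beta$ and $\beta p_-$.

\begin{lemma}\label{max}
Suppose that Assumption \ref{FSa} holds, and let $0<u<\min\{d,p_-\}$.
For every $t\ge1$ and every finite family of balls $B_j$ and numbers $c_j>0$,
\begin{equation}\label{dilate}
\Big\|\Big(\sum_jc_j^d\one_{tB_j}\Big)^{\frac1d}\Big\|_X
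\ls t^{\frac nu}\Big\|\Big(\sum_jc_j^d\one_{B_j}\Big)^{\frac1d}\Big\|_X,
\end{equation}
with a constant independent of $t$. For every ball $B$ and every
measurable $g$,
\begin{equation}\label{average}
|B|^{-\frac1u}\|g\|_{L^u(B)}\ls\frac{\|g\|_X}{\|\one_B\|_X}.
\end{equation}
\end{lemma}

\begin{proof}
Use Assumption \ref{FSa} with $p:=u$ and $v:=d/u$. For \eqref{dilate}, take
$f_j:=c_j^u\one_{B_j}$ and note that $\cM f_j\ge t^{-n}c_j^u\one_{tB_j}$.
For \eqref{average}, take the single function $|g|^u$ and note that
$\cM(|g|^u)\ge|B|^{-1}\|g\|_{L^u(B)}^u\one_B$.
\end{proof}

\section{Fractional Integrals on $\cL_{X,1,s,d}(\rn)$}\label{s3}

We first recall the operator studied in \cite{JTYYZ,CJY}.

\begin{definition}
Let $\alpha\in(0,1)$ and $K(x):=|x|^{\alpha-n}$. Fix a ball $B_0$ with
center $x_0$, and set
$$
\widetilde K(x,y):=K(x-y)-\one_{\rn\setminus B_0}(y)
\sum_{|\gamma|\le s}\frac{(\partial^\gamma K)(x_0-y)}{\gamma!}(x-x_0)^\gamma.
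$$
Let $\cD$ be the space of measurable functions $f$ with
$\int_\rn|f(y)|(1+|y|)^{\alpha-N}\,dy<\infty$. The
\emph{modified fractional integral} of $f\in\cD$ is
$$\wI(f)(x):=\int_\rn\widetilde K(x,y)f(y)\,dy.$$
\end{definition}

Because $\alpha<1$, we have $\cP_s\subset\cD$. Hence $\cD$ is exactly the
class of functions admitted in \cite[Definition 3.2]{CJY}. The convergence
of the integral is part of Lemma \ref{oneball}.

\begin{theorem}\label{main}
Suppose that $X$ and $p_-$ satisfy Assumption \ref{FSa}. Let
$\alpha\in(0,1)$, $\beta\in(1,\infty)$, $d\in(0,\frac1\beta]$, and let
$s\in\zz_+$ satisfy
\begin{equation}\label{index}
n+s+1-\alpha>\frac{n}{\beta\min\{d,p_-\}}.
\end{equation}
Then $\wI$ is well defined on $\cL_{X^\beta,1,s,\beta d}(\rn)$. It is bounded
from this space to $\cL_{X,1,s,d}(\rn)$ if and only if \eqref{ball} holds.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] Theorem \ref{main} contains \cite[Theorem 3.8]{CJY}. The
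hypotheses there include Assumption \ref{FSa},
$d<\min\{\frac1\beta,p_-\}$, and $s\ge\lfloor\frac nd-n+\alpha\rfloor$.
These give $n+s+1-\alpha>\frac nd>\frac n{\beta d}$, which is \eqref{index}.
We do not need the other lower bounds on $s$, the condition on the
associate space \cite[Assumption 2.13]{CJY}, or absolute continuity.

\item[(ii)] Under all the hypotheses of \cite[Theorem 3.8]{CJY}, the two
spaces are unchanged, up to equivalent norms, when the exponent $1$ is
replaced by any $q\in[1,\infty)$ whose conjugate exponent exceeds
$\beta p_0$, with $p_0$ as in \cite[Assumption 2.13]{CJY}. This is
\cite[Corollary 3.15]{ZHYY}. So the criterion passes to such $q$, as in
\cite[Remark 3.9(ii)]{CJY}. This fact is not used below.

\item[(iii)] The restriction $\beta d\le1$ excludes only a trivial case.
If $\beta d>1$, take $m$ copies of one ball in Definition \ref{camp} and
let $m\to\infty$. This shows that $\cL_{X^\beta,1,s,\beta d}(\rn)=\cP_s$.

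\item[(iv)] The necessity proof in the arXiv version of \cite{CJY} uses
Lemma 3.33 there, which identifies the quasi-norm of $H_X(\rn)$ with the
norm of its bidual. That lemma cannot hold in the stated generality, since
$H^p(\rn)$ is not normable for $p<1$. The proof below has no such step.
\end{enumerate}
\end{remark}

For the rest of this section, the hypotheses of Theorem \ref{main} are in
force. By \eqref{index}, we may fix $u$ such that
\begin{equation}\label{u}
\frac{n}{N-\alpha}<u<\beta\min\{d,p_-\}\le1.
\end{equation}
Lemma \ref{max} will be applied with this $u$, and with $X^\beta$, $\beta d$,
and $\beta p_-$ in place of $X$, $d$, and $p_-$.

\subsection{Sufficiency}

We need two lemmas, neither of which involves $X$. For a ball $B=B(z,r)$, put
$$w_B(y):=\Big(1+\frac{|y-z|}{r}\Big)^{\alpha-N}.$$
For any $B$, the condition $f\in\cD$ is equivalent to $fw_B\in L^1(\rn)$.

\begin{lemma}\label{tail}
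For every $f\in L^1_{\mathrm{loc}}(\rn)$ and every ball $B$,
$$
\int_\rn|f-P_Bf|\,w_B\ls\sum_{k=0}^\infty2^{-k(N-\alpha)}E(f,2^kB).
$$
\end{lemma}

\begin{proof}
Let $P_k:=P_{2^kB}f$, $A_0:=B$, and $A_k:=2^kB\setminus2^{k-1}B$ for
$k\ge1$. Then
$$
f-P_0=\sum_{k=0}^\infty(f-P_k)\one_{A_k}
+\sum_{k=0}^\infty(P_{k+1}-P_k)\one_{\rn\setminus2^kB}.
$$
The first sum obeys the required bound because
$w_B\ls2^{-k(N-\alpha)}$ on $A_k$.

For the second sum, note that $\int_{|y|\ge1}|P(y)||y|^{\alpha-N}\,dy$ and
$\int_{|y|<1}|P(y)|\,dy$ are norms on the finite-dimensional space $\cP_s$,
and so are equivalent. After a translation and a dilation, this yields
$$
\int_{\rn\setminus2^kB}|P|\,w_B\ls2^{-k(N-\alpha)}\int_{2^kB}|P|
\qquad(P\in\cP_s).
$$
Apply this to $P:=P_{k+1}-P_k$, for which
$\int_{2^kB}|P|\le E(f,2^kB)+E(f,2^{k+1}B)$, and sum over $k$.
\end{proof}

\begin{lemma}\label{oneball}
Let $f\in\cD$. The integral defining $\wI(f)$ converges absolutely almost
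everywhere, $\wI(f)\in L^1_{\mathrm{loc}}(\rn)$, and, for every ball
$B=B(z,r)$,
$$E(\wI(f),B)\ls r^\alpha\int_\rn|f-P_Bf|\,w_B.$$
\end{lemma}

\begin{proof}
The function $y\mapsto\int_B|\widetilde K(x,y)|\,dx$ is bounded on bounded
sets. By the Taylor formula at $x_0$, it is $O(|y|^{\alpha-N})$ at infinity.
Hence $\widetilde K(x,y)f(y)$ is integrable on $B\times\rn$, which proves
the first two assertions.

Fix $\psi\in C^\infty(\rn)$ with $\psi=0$ on $B(0,1)$ and $\psi=1$ outside
$B(0,2)$. Let $K_R:=\psi(\cdot/R)K$ for $R>0$, and let $K_0:=K$. By the
Leibniz rule, $|\partial^\gamma K_R(x)|\ls|x|^{\alpha-n-|\gamma|}$ for
$|\gamma|\le s+1$, uniformly in $R\ge0$. Therefore, again uniformly in $R$,
\begin{equation}\label{kernel}
E(K_R(\cdot-y),B)\ls r^\alpha w_B(y)\qquad(y\in\rn).
\end{equation}
Indeed, for $y\in2B$, \eqref{best} with $P=0$ gives the bound
$\int_{B(y,3r)}|x-y|^{\alpha-n}\,dx\sim r^\alpha$. For $y\notin2B$,
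\eqref{taylor} gives the bound $r^N|y-z|^{\alpha-N}$.

Now let $P:=P_Bf$ and $R>r$. Since $K-K_R$ is integrable and compactly
supported, $(K-K_R)*P\in\cP_s$. Thus $\wI(f)$ agrees modulo $\cP_s$ with
$\int_\rn H(\cdot,y)\,dy$, where
$$H(x,y):=\widetilde K(x,y)f(y)-(K-K_R)(x-y)P(y)$$
is integrable on $B\times\rn$. For fixed $y$, the function $H(\cdot,y)$
agrees modulo $\cP_s$ with
$$K(\cdot-y)[f(y)-P(y)]+K_R(\cdot-y)P(y),$$
and the last term vanishes on $B$ when $|y-z|\le R-r$. So \eqref{fubini} and
\eqref{kernel} give
$$
E(\wI(f),B)\ls r^\alpha\int_\rn|f-P|\,w_B
+r^\alpha\int_{|y-z|>R-r}|P(y)|\,w_B(y)\,dy.
$$
As $R\to\infty$, the last integral tends to $0$ because $P\in\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: well-definedness and sufficiency]
Let $A:=\|f\|_{\cL_{X^\beta,1,s,\beta d}(\rn)}<\infty$. Take finitely many
balls $B_j$, of radii $r_j$, and numbers $c_j>0$. By homogeneity, we may
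assume that
\begin{equation}\label{normal}
\Big\|\Big(\sum_jc_j^d\one_{B_j}\Big)^{\frac1d}\Big\|_X=1,
\quad\text{that is,}\quad
\Big\|\Big(\sum_jc_j^d\one_{B_j}\Big)^{\frac1{\beta d}}\Big\|_{X^\beta}=1.
\end{equation}
By Definition \ref{camp} and \eqref{dilate}, for every $k\in\zz_+$,
$$
\sum_jc_j^{\frac1\beta}E(f,2^kB_j)
\le A\Big\|\Big(\sum_jc_j^d\one_{2^kB_j}\Big)^{\frac1{\beta d}}\Big\|_{X^\beta}
\ls2^{\frac{kn}u}A.
$$
Lemma \ref{tail} and \eqref{u} then give
\begin{equation}\label{sum}
\sum_jc_j^{\frac1\beta}\int_\rn|f-P_{B_j}f|\,w_{B_j}
\ls A\sum_{k=0}^\infty2^{-k(N-\alpha-\frac nu)}\ls A.
\end{equation}
In particular, $f\in\cD$, so $\wI(f)$ is well defined.

Now assume \eqref{ball}. By \eqref{normal}, $c_j\|\one_{B_j}\|_X\le1$ for
each $j$, and hence
$$c_jr_j^\alpha\ls c_j\|\one_{B_j}\|_X^{1-\frac1\beta}\le c_j^{\frac1\beta}.$$
Together with Lemma \ref{oneball} and \eqref{sum}, this shows that
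$\sum_jc_jE(\wI(f),B_j)\ls A$. Therefore
$\|\wI(f)\|_{\cL_{X,1,s,d}(\rn)}\ls A$.
\end{proof}

\subsection{Necessity}

For $\varphi\in C_c^\infty(B(0,1))$ and $B=B(z,r)$, write
$\varphi_B(x):=\varphi(\frac{x-z}{r})$.

\begin{lemma}\label{bump}
Fix $\varphi\in C_c^\infty(B(0,1))$. For every ball $B$,
$$
\|\varphi_B\|_{\cL_{X^\beta,1,s,\beta d}(\rn)}
\ls\frac{|B|}{\|\one_B\|_{X^\beta}}.
$$
\end{lemma}

\begin{proof}
Let $r$ be the radius of $B$. We claim that, for every ball $Q$,
\begin{equation}\label{local}
E(\varphi_B,Q)\ls|B|^{1-\frac1u}\|\one_Q\|_{L^u(3B)}.
\end{equation}
If $Q\cap B=\emptyset$, the left-hand side is $0$. Otherwise, let $\rho$ be
the radius of $Q$, and put $t:=\min\{1,\rho/r\}$. Using \eqref{taylor} when
$\rho\le r$, and \eqref{best} with $P=0$ when $\rho>r$, we get
$E(\varphi_B,Q)\ls t^N|B|$. On the other hand, shrinking $Q$ towards a point
of $Q\cap B$ produces a ball of radius $tr$ which lies in $Q$ and meets $B$.
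That ball lies in $3B$, so $|Q\cap3B|\ge t^n|B|$. Since $t^N\le t^{n/u}$ by
\eqref{u}, the claim follows.

Take finitely many balls $B_j$ and numbers $c_j>0$, and let
$g:=\sum_jc_j\one_{B_j}$. As $u<1$, nonnegative functions satisfy the reverse
Minkowski inequality $\sum_j\|g_j\|_{L^u}\le\|\sum_jg_j\|_{L^u}$. By
\eqref{local}, this inequality, and \eqref{average},
$$
\sum_jc_jE(\varphi_B,B_j)
\ls|B|^{1-\frac1u}\sum_j\|c_j\one_{B_j}\|_{L^u(3B)}
\le|B|^{1-\frac1u}\|g\|_{L^u(3B)}
\ls\frac{|B|\,\|g\|_{X^\beta}}{\|\one_{3B}\|_{X^\beta}}.
$$
Finally, $\|\one_{3B}\|_{X^\beta}\ge\|\one_B\|_{X^\beta}$, and
$g\le(\sum_jc_j^{\beta d}\one_{B_j})^{1/(\beta d)}$ because $\beta d\le1$.
The lemma now follows from Definition \ref{camp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: necessity]
Choose a nonnegative, nonzero $\varphi\in C_c^\infty(B(0,1))$. The continuous
function $K*\varphi$ is positive and tends to $0$ at infinity, so it is not a
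polynomial. Hence $E(K*\varphi,B(0,L))>0$ for some $L\ge1$. After replacing
$\varphi$ by $\varphi(L\,\cdot)$, we have
$$\kappa:=E(K*\varphi,B(0,1))>0.$$

Let $B=B(z,r)$. Since $\varphi_B$ is bounded and compactly supported,
$\wI(\varphi_B)$ agrees modulo $\cP_s$ with
$K*\varphi_B=r^\alpha(K*\varphi)(\frac{\cdot-z}{r})$. Thus
$E(\wI(\varphi_B),B)=\kappa r^{n+\alpha}$. If $\wI$ is bounded, then
Definition \ref{camp} for the single ball $B$ and Lemma \ref{bump} give
$$
\kappa r^{n+\alpha}
\le\|\one_B\|_X\|\wI(\varphi_B)\|_{\cL_{X,1,s,d}(\rn)}
\ls\|\one_B\|_X\frac{|B|}{\|\one_B\|_{X^\beta}}
=|B|\,\|\one_B\|_X^{\frac{\beta-1}{\beta}}.
$$
Dividing by $|B|\sim r^n$ gives \eqref{ball}, and Theorem \ref{main} is proved.
\end{proof}

\section{An Application to Morrey Spaces}\label{s4}

For $0<r\le p<\infty$, the \emph{Morrey space} $M_r^p(\rn)$ is the ball
quasi-Banach function space with quasi-norm
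$$\|f\|_{M_r^p(\rn)}:=\sup_B|B|^{\frac1p-\frac1r}\|f\|_{L^r(B)},$$
where $B$ ranges over all balls. When $r<p$, this quasi-norm is not
absolutely continuous. For that reason, \cite{CJY} obtains only the
sufficiency in this case (see Theorem 4.3 and Remark 4.4(i) there).
Theorem \ref{main} gives both directions.

\begin{theorem}
Let $0<r\le p<\infty$, $\alpha\in(0,1)$, $\beta\in(1,\infty)$, and
$d\in(0,\frac1\beta]$. Let $s\in\zz_+$ satisfy \eqref{index} with $p_-:=r$.
Then $\wI$ is bounded from
$\cL_{M_{\beta r}^{\beta p}(\rn),1,s,\beta d}(\rn)$ to
$\cL_{M_r^p(\rn),1,s,d}(\rn)$ if and only if
$\frac1p-\frac1{\beta p}=\frac\alpha n$.
\end{theorem}

\begin{proof}
For every $t>0$, we have $[M_r^p(\rn)]^t=M_{tr}^{tp}(\rn)$. By
\cite[Lemma 2.5]{TX}, the $\ell^v$-valued maximal inequality holds on
$M_a^b(\rn)$ whenever $1<a\le b<\infty$ and $1<v<\infty$. Hence
$M_r^p(\rn)$ satisfies Assumption \ref{FSa} with $p_-:=r$. Since
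$\|\one_B\|_{M_r^p(\rn)}=|B|^{1/p}$, condition \eqref{ball} holds exactly
when $\frac\alpha n=\frac{\beta-1}{\beta p}$. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
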